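\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\WW}{\mathbb W}
\newcommand{\LL}{\mathbb L}
\newcommand{\PP}{\mathscr P}
\newcommand{\EE}{\mathscr E}
\newcommand{\D}{\mathscr D}
\newcommand{\ZZ}{\mathscr Z}
\newcommand{\VV}{\mathscr V}
\newcommand{\XX}{\mathscr X}
\newcommand{\CC}{\mathscr C}
\newcommand{\GG}{\mathscr G}
\newcommand{\Lam}{\Lambda}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}

\title{\bf Markov uniqueness for the Wasserstein diffusion}
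\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the generator of the Wasserstein diffusion of von Renesse and Sturm is Markov unique on smooth cylinder functions, over the unit interval and over the circle, for every inverse temperature. This property is the unverified hypothesis in the particle approximation of Andres and von Renesse. First we lift the problem to a space of monotone maps and sample these maps on a randomly shifted grid. This shows that the weak and the strong Sobolev space of the entropic measure coincide. Next we deduce Markov uniqueness, and uniqueness in law of reversible equilibrium solutions to the associated stochastic equation. Finally we obtain the Wasserstein diffusion, unconditionally, as the limit of interacting Bessel particles, whose masses need not be equal.
\end{abstract}

\section{Introduction}

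\subsection{The Wasserstein diffusion}

The Riemannian calculus of Otto \cite{Otto} raises the question of a Brownian motion on the space of probability measures. In one space dimension a candidate was constructed by von Renesse and Sturm \cite{RS09}. Let $M$ be the interval $[0,1]$, called case (I), or the circle $\R/\mathbb Z$, called case (C). Let $\PP$ be the compact space of probability measures on $M$. For $\beta>0$ the \emph{entropic measure} $\Lam$ is the law of the random element of $\PP$ whose quantile function is a Dirichlet process with parameter $\beta$ (see Section \ref{ssec:pre}). The \emph{Wasserstein diffusion} is the process associated with the gradient form of $\Lam$.

To describe its generator, let $\XX$ be the set of smooth functions on $M$, required in case (I) to vanish at $0$ and $1$. Let $\ZZ$ be the algebra of functions
\begin{equation}\label{eq:cyl}
w(\mu)=F\big(\mu(\alpha_1),\dots,\mu(\alpha_m)\big),\qquad F\in C^\infty(\R^m),\ \alpha_k\in C^\infty(M),\ \alpha_k'\in\XX .
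\end{equation}
The intrinsic gradient of $w$ is $Dw(\mu)=\sum_k\partial_kF\,\alpha_k'$. We set
\[
D_\varphi w:=\mu(\varphi\,Dw),\qquad \Gamma(u,w):=\mu(Du\,Dw),\qquad \EE(u,w):=\int_\PP\Gamma(u,w)\dd\Lam .
\]
A \emph{gap} of $\mu$ is a connected component of the complement of its support. For $\varphi\in\XX$ let
\begin{align}
R_\varphi(y,z)&:=\frac{\varphi'(y)+\varphi'(z)}2-\frac{\varphi(z)-\varphi(y)}{z-y},\nonumber\\
V_\varphi(\mu)&:=\beta\mu(\varphi')+\sum_{\text{gaps }(y,z)}R_\varphi(y,z)-b_\varphi,\label{eq:V}
\end{align}
where $b_\varphi:=\frac12(\varphi'(0)+\varphi'(1))$ in case (I) and $b_\varphi:=0$ in case (C). It is shown in \cite{RS09} that $\EE$ is closable and that the generator of its closure $(\EE,\D(\EE))$ acts on $\ZZ$ by
\begin{equation}\label{eq:L}
Lw=\sum_{k,l}\partial_k\partial_lF\;\mu(\alpha_k'\alpha_l')+\sum_k\partial_kF\;V_{\alpha_k'} .
\end{equation}
We normalize time so that the process has generator $L$. It is then a martingale solution of
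\begin{equation}\label{eq:SPDE}
\mathrm d\mu_t=\beta\Delta\mu_t\dd t+\Xi(\mu_t)\dd t+\nabla\cdot\big(\sqrt{2\mu_t}\dd B_t\big),
\end{equation}
where $\mathrm dB$ is space-time white noise and $\Xi$ stands for the last two terms of \eqref{eq:V}. Without $\Xi$ this is the Dean--Kawasaki equation, whose only solutions are finite systems of independent particles \cite{KLR}.

The construction selects the Friedrichs extension of $(L,\ZZ)$. It does not tell whether \eqref{eq:SPDE} determines the process. The operator $(L,\ZZ)$ is called \emph{Markov unique} if exactly one of its self-adjoint extensions in $L^2(\Lam)$ generates a sub-Markovian semigroup. Different extensions would describe different behaviour at the boundary of the state space, where the finite-dimensional marginals of $\Lam$ are singular.

This question goes back to Andres and von Renesse \cite{AR10}. They found an explicit system of Bessel particles with nearest-neighbour interaction, and proved that its empirical measure converges to the Wasserstein diffusion \emph{provided that Markov uniqueness holds}. Uniqueness and regularity for the finite system are studied in \cite{AR12}. Sturm \cite{St14} obtained an approximation which does not need the hypothesis, by using a different particle system with a more complicated invariant density. To our knowledge the hypothesis itself, and the convergence of the Bessel system, have remained open.

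The form $\EE$ satisfies a logarithmic Sobolev inequality \cite{DS09}, but over the interval $\Lam$ admits no lower Ricci bound \cite{Ch12}. So methods based on curvature are not available. Uniqueness results for diffusions of purely atomic measures, see \cite{D22,VG26}, concern other reference measures. For further diffusions on Wasserstein spaces we refer to \cite{DL26,GW26,RW24,St24}.

\subsection{From weak to strong gradients}

By a principle developed in \cite{AKR,RZ92,E99}, Markov uniqueness follows if every function with a square integrable \emph{weak} gradient belongs to $\D(\EE)$. On a linear space such a statement is usually proved by conditioning on finitely many continuous linear coordinates.

Our starting point is the method of Ren, R\"ockner, Wang and Wittmann \cite{RRWW}, which builds on \cite{RW24}. They write the reference measure as the image of a measure on maps under $g\mapsto\lambda\circ g^{-1}$, a map which need not be injective. They disintegrate the measure on maps along lines, on which it has densities regular enough for weak derivatives to make sense. A chain rule then leads back to the Wasserstein space. In \cite{RRWW} this yields closability and the existence of stochastic gradient flows. We use the same scheme to prove uniqueness. In dimension one the lift to monotone maps is already present in \cite{RS09}.

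Two changes are necessary. First, a Dirichlet process increases by jumps at random places, so it cannot be shifted in a fixed non-constant direction. We replace lines by the slices on which the values $x_i=g(s_i)$ at $n$ grid points vary, while the pieces of $g$ between them are rescaled affinely. These slices carry Dirichlet densities. If $u$ has a weak gradient, then its conditional expectation $U(x_1,\dots,x_n)$ turns out to lie in the corresponding weighted Sobolev space.

Second, $U(g(s_1),\dots,g(s_n))$ cannot serve as an approximation of $u$, because its gradient in $g$ is a sum of Dirac masses. We therefore shift the grid at random and average. In case (I) this gives
\begin{equation}\label{eq:idea}
u_n(g)=\int_0^1U\Big(\theta,g\big(\tfrac{\theta}n\big),g\big(\tfrac{1+\theta}n\big),\dots,g\big(\tfrac{n-1+\theta}n\big)\Big)\dd\theta .
\end{equation}
As $\theta$ varies, the Dirac masses sweep out $[0,1]$ exactly once and add up to a square integrable function. The energy of $u_n$ is then the average of the finite-dimensional energies, and we bound it uniformly in $n$.

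\subsection{Outline and main results}

The following statements hold for every $\beta>0$, in both cases (I) and (C).
\begin{itemize}
\item A function in $L^2(\Lam)$ has a weak intrinsic gradient if and only if it belongs to $\D(\EE)$ (Theorem \ref{thm:HW}).
\item The Wasserstein diffusion is determined by \eqref{eq:SPDE} in two senses:
\begin{itemize}
\item $(L,\ZZ)$ is Markov unique (Theorem \ref{thm:MU}).
\item A continuous process with one-time marginals $\Lam$ which solves the martingale problem for $(L,\ZZ)$ forwards and backwards in time is the stationary Wasserstein diffusion. The Markov property is not assumed (Theorem \ref{thm:MP}).
\end{itemize}
Both statements persist if a drift $-DW$ with bounded $W\in\D(\EE)$ is added (Corollary \ref{cor:W}).
\item The particle system of \cite{AR10} converges to the Wasserstein diffusion. So do its variants with unequal masses and unequal Bessel dimensions (Theorem \ref{thm:part}).
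\end{itemize}

Section \ref{sec:ent} introduces the lift, the finite-dimensional marginals and the divergence. The equality of the two Sobolev spaces is proved in Section \ref{sec:weak}. Section \ref{sec:uni} contains the uniqueness theorems and the particle approximation.

\section{The entropic measure and its gradient form}\label{sec:ent}

\subsection{Preliminaries}\label{ssec:pre}

Let $\lambda$ be the Lebesgue measure on $[0,1]$ and $\gamma$ a standard gamma subordinator. For $b>0$ we denote by $Q_0^b$ the law of the Dirichlet process $[0,1]\ni s\mapsto\gamma_{bs}/\gamma_b$.

In case (I), $\GG$ is the set of non-decreasing right-continuous maps $[0,1]\to[0,1]$, and $Q:=Q_0^\beta$. In case (C), $\GG$ is the set of non-decreasing right-continuous maps $g:\R\to\R$ with $g(s+1)=g(s)+1$, where $g$ and $g+1$ are identified. Then $Q$ is the law of the map which equals $\zeta+h$ on $[0,1]$, for independent $\zeta\sim\lambda$ and $h\sim Q_0^\beta$. In both cases
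\[
\Psi:\GG\to\PP,\quad\Psi(g):=\lambda\circ g^{-1},\qquad\qquad\Lam:=Q\circ\Psi^{-1}.
\]
The measure $\Psi(g)$ determines $g$ on $[0,1)$ in case (I), and up to the shifts $g\mapsto g(\cdot+r)$ in case (C). If $g$ and $\mu$ occur in the same formula, then $\mu=\Psi(g)$. Almost surely $g$ is strictly increasing, increases only by jumps, and does not jump at a prescribed point. Thus $\mu$ has no atoms, and its gaps are the jump intervals $(g(a-),g(a))$.

A \emph{grid} is a tuple $\pi=(s_1<\dots<s_n)$ with $n\ge2$. It lies in $(0,1)$ in case (I) and satisfies $s_n<s_1+1$ in case (C). For grids, points $x\in\R^n$ and tangent vectors $\xi\in\R^n$ we use the following conventions.
\begin{itemize}
\item[(I)] $I:=\{1,\dots,n+1\}$, $s_0=x_0:=0$, $s_{n+1}=x_{n+1}:=1$, and $\xi_0=\xi_{n+1}:=0$.
\item[(C)] $I:=\{1,\dots,n\}$, $s_0:=s_n-1$, $x_0:=x_n-1$, and $\xi_0:=\xi_n$. The points $x$ and $x+(1,\dots,1)$ are identified.
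\end{itemize}
For $i\in I$ put $\ell_i:=s_i-s_{i-1}$ and $\Delta_i:=x_i-x_{i-1}$. The set $\Sigma:=\{x:\Delta_i>0\text{ for all }i\in I\}$ has compact closure. We need two standard consequences of the independence of gamma increments, see \cite{F73,RS09}. Under $Q$, the vector $g(\pi):=(g(s_1),\dots,g(s_n))$ has the law
\begin{equation}\label{eq:q}
q_\pi(\mathrm dx)=\mathrm{const}\cdot\prod_{i\in I}\Delta_i^{\beta\ell_i-1}\dd x\quad\text{on }\Sigma,
\end{equation}
and for $i\in I$ the rescaled piece
\begin{equation}\label{eq:piece}
g_i(r):=\frac{g(s_{i-1}+r\ell_i)-g(s_{i-1})}{g(s_i)-g(s_{i-1})},\quad r\in[0,1],\qquad\text{has the law }Q_0^{\beta\ell_i}.
\end{equation}
The divergence of a vector field $\xi$ on $\Sigma$ with respect to $q_\pi$ is
\begin{equation}\label{eq:divpi}
\dv_\pi\xi=\sum_{i=1}^n\partial_i\xi_i+\sum_{i\in I}(\beta\ell_i-1)\frac{\xi_i-\xi_{i-1}}{\Delta_i}.
\end{equation}

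Let $W^{1,2}(q_\pi)$ be the space of all $U\in L^2(q_\pi)$ whose distributional gradient in $\Sigma$ belongs to $L^2(q_\pi)$. It is complete, because the density of $q_\pi$ is smooth and positive in $\Sigma$. Density results of the following kind are well known for Muckenhoupt weights, cf.\ \cite{AR12}. We give a direct proof.

\begin{lem}\label{lem:fin}
$C^\infty(\overline\Sigma)$ is dense in $W^{1,2}(q_\pi)$.
\end{lem}

\begin{proof}
In case (I), the coordinates $z_i=\Delta_i$ identify $\Sigma$ with the open standard simplex $S$ of dimension $d=|I|-1$. Fix a probability density $\kappa\in C_c^\infty(S)$. For $0<r\le(2|I|)^{-1}$ set
\[
A_rU(z):=\int_SU\big((1-r)z+ry\big)\kappa(y)\dd y .
\]
This function is smooth near $\overline S$, and $\nabla A_rU=(1-r)A_r\nabla U$. Moreover $A_rU\to U$ uniformly as $r\to0$ if $U\in C(\overline S)$. It therefore suffices to bound $A_r$ on $L^2(q_\pi)$ uniformly in $r$.

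By Jensen's inequality it is enough to show that the law of $(1-r)z+ry$ under $q_\pi(\mathrm dz)\kappa(y)\dd y$ is at most $Cq_\pi$. Its density at $z'$ vanishes unless $\min_iz_i'\ge cr$, where $c>0$ depends on $\kappa$. It is also bounded by
\[
Cr^{-d}\,q_\pi\big(\{z:\max_i|z_i-z_i'|\le r\}\big).
\]
Let $z_j'$ be the largest coordinate of $z'$. On the displayed set, both $z_j$ and $z_j'$ lie in $[(2|I|)^{-1},1]$. We integrate over the other $d$ coordinates and use
\[
\int_{(a-r)^+}^{a+r}s^{b-1}\dd s\le C_{b,c}\,r\,a^{b-1},\qquad a\ge cr,\ b>0 .
\]
This bounds the density by $C\prod_i(z_i')^{\beta\ell_i-1}$, as required.

In case (C), the coordinates $(x_1,z)$ identify $\Sigma$ with $M\times S$, and $q_\pi$ with the product of $\lambda$ and a Dirichlet distribution. We apply $A_r$ in $z$ and an ordinary mollifier in $x_1$.
\end{proof}

\subsection{Gradient and divergence}

We consider sequences of grids $\pi^N$ with weights $m^N$ satisfying the following condition.
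\begin{enumerate}
\item[$(A)$] $m_i^N>0$, $\sum_im_i^N=1$, and $\sum_im_i^N\delta_{s_i^N}\to\lambda$ weakly on $M$.
\end{enumerate}
This implies $\max_i\ell_i^N\to0$. We write $\iota_N(x):=\sum_im_i^N\delta_{x_i}\in\PP$. Since monotone maps are continuous almost everywhere, $\iota_N(g(\pi^N))\to\mu$ for every $g\in\GG$.

For $\varphi\in\XX$ let $V_\varphi^\pi$ be the divergence \eqref{eq:divpi} of the field $\xi_i=\varphi(x_i)$, that is,
\begin{equation}\label{eq:Vpi}
V_\varphi^\pi(x)=\beta\sum_{i\in I}\ell_i\frac{\varphi(x_i)-\varphi(x_{i-1})}{\Delta_i}+\sum_{i\in I}R_\varphi(x_{i-1},x_i)-b_\varphi .
\end{equation}
From $R_\varphi(y,z)=\frac1{z-y}\int_y^z\big(r-\frac{y+z}2\big)\varphi''(r)\dd r$ we get, for every smooth $\varphi$,
\begin{equation}\label{eq:R}
|R_\varphi(y,z)|\le\frac12\int_y^z|\varphi''(r)|\dd r,\qquad|R_\varphi(y,z)|\le\|\varphi'''\|_\infty(z-y)^2 .
\end{equation}
In particular, with a constant depending only on $\beta$,
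\begin{equation}\label{eq:Vbound}
|V_\varphi|+|V_\varphi^\pi|\le C\|\varphi\|_{C^2}.
\end{equation}
Part (iii) below is the integration by parts formula of \cite{RS09}, and the discrete approximation is as in \cite{AR10}. We include the short proof.

\begin{prp}\label{prp:ibp}
Let $\varphi\in\XX$.

(i) $\int\big(\sum_i\varphi(x_i)\partial_if+fV_\varphi^\pi\big)\dd q_\pi=0$ for $f\in C^\infty(\overline\Sigma)$.

(ii) Under $(A)$, $V_\varphi^{\pi^N}(g(\pi^N))\to V_\varphi(\mu)$ for $Q$-a.e.\ $g$.

(iii) $\int(D_\varphi w+wV_\varphi)\dd\Lam=0$ for $w\in\ZZ$.
\end{prp}

\begin{proof}
(i) The flow of $\varphi$ consists of increasing diffeomorphisms of $M$. Hence the flow $\Phi_r$ of the field $(\varphi(x_i))_i$ preserves $\Sigma$. By a change of variables, the integral of $f\circ\Phi_r\cdot\exp\big(\int_0^rV^\pi_\varphi\circ\Phi_t\dd t\big)$ with respect to $q_\pi$ does not depend on $r$. By \eqref{eq:Vbound} we may differentiate at $r=0$.

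(ii) The first term of \eqref{eq:Vpi} differs from $\beta\mu(\varphi')$ by at most $\beta\|\varphi''\|_\infty\max_i\ell_i$. Choose $\varepsilon>0$ which is not the size of a jump of $g$. The terms of the second sum with $\Delta_i>\varepsilon$ converge to the terms of \eqref{eq:V} for the finitely many gaps longer than $\varepsilon$. By \eqref{eq:R}, the remaining terms of either sum contribute at most $\varepsilon\|\varphi'''\|_\infty$.

(iii) Apply (i) to $f=w\circ\iota_N$, for which $\sum_i\varphi(x_i)\partial_if=(D_\varphi w)\circ\iota_N$. Then use (ii) and bounded convergence.
\end{proof}

Let $\LL^2:=L^2(M\times\PP,\mu(\mathrm dy)\Lam(\mathrm d\mu))$, with norm $\|\cdot\|$. We regard $D:\ZZ\to\LL^2$ as a densely defined operator on $L^2(\Lam)$ and set $\dv:=-D^*$. By Proposition \ref{prp:ibp}(iii), for $w\in\ZZ$ and $\varphi\in\XX$,
\begin{equation}\label{eq:div}
\dv(w\varphi)=D_\varphi w+wV_\varphi .
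\end{equation}
These fields span a dense subspace of $\LL^2$, so $D$ is closable. We denote its closure again by $D$. Its domain is $\D(\EE)$, and we write $\EE(u):=\|Du\|^2$ and $\EE_1(u):=\EE(u)+\|u\|^2_{L^2(\Lam)}$. On $\ZZ$ we have $L=\dv D$ and
\begin{equation}\label{eq:prod}
L(uw)=uLw+wLu+2\Gamma(u,w).
\end{equation}
The closed form $\EE$ is a regular, strongly local, conservative Dirichlet form. We denote its generator by $L_F$ and its semigroup by $(T_t)_{t\ge0}$.

Our test fields are those built from gradients of test functions:
\[
\VV:=\operatorname{span}\big\{w\alpha':\ w\in\ZZ,\ \alpha\in C^\infty(M),\ \alpha'\in\XX\big\}.
\]
Let $\overline\VV$ be the closure of $\VV$ in the graph norm of $\dv$.

\begin{lem}\label{lem:fields}
If $w\in\D(\EE)$ and $\varphi\in\XX$, then $w\varphi\in\overline\VV$ and \eqref{eq:div} holds. In particular, $\VV$ is dense in $\LL^2$.
\end{lem}

\begin{proof}
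By \eqref{eq:Vbound}, formula \eqref{eq:div} extends to $w\in\D(\EE)$, and the graph norm of $w\varphi$ is at most $C\|\varphi\|_{C^2}\EE_1(w)^{1/2}$. This proves the claim whenever $\varphi$ is a derivative, which is always so in case (I).

In case (C) the constant field $\mathbf 1$ remains. Since $\dv(wZ)=w\dv Z+\mu(Z\,Dw)$, the space $\overline\VV$ is stable under multiplication by $\ZZ$. So it suffices to show $\mathbf 1\in\overline\VV$. We do this by correcting $\mathbf 1$ inside the gaps of $\mu$.

Let $\varphi,\eta\ge0$ be smooth and supported in an arc of length $\varepsilon$, with $\int\varphi\dd\lambda=1$ and $\eta=1$ near the support of $\varphi$. Write $\varphi_y,\eta_y$ for their translates by $y\in M$. For $j\in\mathbb N$ and $\delta>0$ put
\[
p_y:=e^{-j\mu(\eta_y)},\quad P:=\int_Mp_y\dd y,\quad w_y:=\frac{p_y}{\delta+P},\quad Z:=\int_Mw_y\,(\mathbf 1-\varphi_y)\dd y .
\]
The map $y\mapsto w_y$ is continuous into $\D(\EE)$, and $\mathbf 1-\varphi_y$ has mean zero. Hence $Z\in\overline\VV$. As $P$ is invariant under rotations and $V_{\mathbf 1}=0$,
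\[
\dv Z=-\int_M\big(D_{\varphi_y}w_y+w_yV_{\varphi_y}\big)\dd y .
\]
We have $D_{\varphi_y}p_y=0$ and $|D_{\varphi_y}P|\le Cj\mu(\eta_y)$, with $C$ depending only on $\varphi$ and $\eta$. Therefore
\[
|D_{\varphi_y}w_y|\le C\delta^{-2}\,j\mu(\eta_y)\,e^{-j\mu(\eta_y)} .
\]
Now let $j\to\infty$. If $\mu(\eta_y)>0$, then $w_y\to0$. Otherwise $\varphi_y$ vanishes near the support of $\mu$, so $V_{\varphi_y}(\mu)=0$. By bounded convergence, $\dv Z\to0$ in $L^2(\Lam)$ and $Z\to\frac{P_\infty}{\delta+P_\infty}\mathbf 1$ in $\LL^2$, where $P_\infty:=\lambda\{y:\mu(\eta_y)=0\}$. Note that $P_\infty>0$ if $\mu$ has a gap longer than $\varepsilon$. Letting $\delta\to0$ and then $\varepsilon\to0$ gives $\mathbf 1\in\overline\VV$.
\end{proof}

\section{Functions with weak intrinsic gradient}\label{sec:weak}

\begin{defn}[Weak intrinsic gradient]
A function $u\in L^2(\Lam)$ has a \emph{weak intrinsic gradient} if
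\[
\EE^+(u):=\sup\Big\{\Big(\int u\,\dv Z\dd\Lam\Big)^2:\ Z\in\VV,\ \|Z\|\le1\Big\}<\infty .
\]
\end{defn}

This is a distributional notion. In \cite{RRWW} the same term refers to the closure of $D$. The supremum does not change if $\VV$ is replaced by $\overline\VV$. By Lemma \ref{lem:fields}, $\EE^+(u)=\EE(u)$ for $u\in\D(\EE)$.

\subsection{Sampling on a shifted grid}

Fix $n\ge2$. For $\theta\in(0,1)$ let $\pi_\theta$ be the grid
\[
s_i(\theta):=\frac{i-1+\theta}n\quad\text{in case (I)},\qquad s_i(\theta):=\theta+\frac in\quad\text{in case (C)}.
\]
In both cases $\ell_i\le1/n$ for all $i\in I$. Let $\bar q(\mathrm d\theta,\mathrm dx):=\mathrm d\theta\,q_{\pi_\theta}(\mathrm dx)$. We use the spaces
\[
\HH_n:=L^2(\bar q),\qquad\CC_n:=C^\infty([0,1]\times\R^n),\qquad\WW_n:=\{U\in\HH_n:\ |\nabla U|\in L^2(\bar q)\},
\]
where $\nabla$ is the distributional gradient in $x$ on $(0,1)\times\Sigma$. In case (C) the measure $q_{\pi_\theta}$ does not depend on $\theta$, and in all three spaces we admit only functions which are independent of $\theta$ and invariant under $x\mapsto x+(1,\dots,1)$. Define
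\[
J_nf(g):=\int_0^1f\big(\theta,g(\pi_\theta)\big)\dd\theta .
\]
In case (C) the integrand is $1$-periodic in $\theta$, so $J_nf$ is invariant under shifts of $g$. Hence $J_nf$ is a function of $\mu$ in both cases. By \eqref{eq:q} and Jensen's inequality, $J_n:\HH_n\to L^2(\Lam)$ is a contraction.

\begin{prp}\label{prp:J}
$J_n$ maps $\WW_n$ into $\D(\EE)$, and
\begin{equation}\label{eq:J}
\EE(J_nU)\le n\int|\nabla U|^2\dd\bar q .
\end{equation}
Moreover, for $f\in\CC_n$ and $\varphi\in\XX$,
\begin{equation}\label{eq:DJ}
D_\varphi J_nf=J_n\Big(\sum_{i=1}^n\varphi(x_i)\partial_if\Big).
\end{equation}
\end{prp}

\begin{proof}
The proof has three steps. In the first two, $f\in\CC_n$.

(1) \emph{The gradient on the space of maps.} For bounded $h$, assumed $1$-periodic in case (C), the derivative of $J_nf$ at $g$ in the direction $h$ is
\begin{equation}\label{eq:G}
\int_0^1\sum_i\partial_if\big(\theta,g(\pi_\theta)\big)\,h(s_i(\theta))\dd\theta=\int_0^1G_g(s)h(s)\dd s .
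\end{equation}
Here $G_g(s_i(\theta))=n\,\partial_if(\theta,g(\pi_\theta))$ in case (I), and $G_g(s)=\sum_i\partial_if(g(\pi_{s-i/n}))$ in case (C). The functions $G_g$ are uniformly bounded, and
\begin{equation}\label{eq:Gnorm}
\int_0^1G_g^2\dd s\le n\int_0^1|\nabla f|^2\big(\theta,g(\pi_\theta)\big)\dd\theta .
\end{equation}

(2) \emph{Return to $\PP$.} We show that $J_nf\in\D(\EE)$ and $(DJ_nf)(\mu)\circ g=G_g$. Functions and measures on $M$ are extended to $2$-periodic ones on $\R$, oddly in case (I) and $1$-periodically in case (C). Let $(k_j)$ be an approximate identity on $\R/2\mathbb Z$ which consists of strictly positive, even trigonometric polynomials. For example, take convex combinations of Fej\'er kernels and the constant density.

Let $H$ be the generalized inverse of $g$, that is, a distribution function of $\mu$. Put $H_j:=\mathrm{id}+k_j*(H-\mathrm{id})$. Then $H_j'$ is a strictly positive trigonometric polynomial. Its coefficients are linear in finitely many moments $\mu(\alpha)$, where $\alpha=\cos(l\pi\,\cdot)$ in case (I) and $\alpha$ is a trigonometric monomial in case (C). In case (I) we also have $H_j(0)=0$ and $H_j(1)=1$. So $g^j:=H_j^{-1}$ belongs to $\GG$, and we define
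\[
w_j(\mu):=J_nf(g^j).
\]
In case (C) an additive constant in $H_j$ only shifts $g^j$ and does not affect $w_j$. By the implicit function theorem, $w_j$ is a smooth function of the above moments on a neighbourhood of their compact range. Thus $w_j\in\ZZ$.

If $\mu$ moves along the flow of $\varphi\in\XX$, then $\dot H_j=-k_j*(\varphi\mu)$ and $\dot g^j=-(\dot H_j/H_j')\circ g^j$. Set $v_j:=G_{g^j}\circ H_j$ on $M$. By \eqref{eq:G} and the substitution $s=H_j(y)$,
\[
D_\varphi w_j=\int_0^1v_j\cdot\big(k_j*(\varphi\mu)\big)\dd y=\mu\big(\varphi\cdot(k_j*v_j)\big).
\]
Hence $Dw_j=k_j*v_j$ in $\LL^2$, and these functions are uniformly bounded.

For $Q$-a.e.\ $g$, the function $H$ is continuous and $H(g(s))=s$. Then $H_j\to H$ uniformly, and $g^j(r_j)\to g(r)$ whenever $r_j\to r$ and $g$ is continuous at $r$. In particular $w_j(\mu)\to J_nf(\mu)$. Next let $s\in(0,1)\setminus\frac1n\mathbb Z$ be such that $g$ has no jump in $s+\frac1n\mathbb Z$. This excludes only countably many $s$. For every sequence $y_j\to g(s)$ we have $H_j(y_j)\to s$, and therefore $v_j(y_j)\to G_g(s)$. It follows that $(k_j*v_j)(g(s))\to G_g(s)$.

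Since $\|Z\|^2=\iint Z(g(s),\mu)^2\dd s\,Q(\mathrm dg)$, bounded convergence shows that $(Dw_j)$ converges in $\LL^2$. As $D$ is closed, the assertion of this step follows. Now \eqref{eq:G} gives \eqref{eq:DJ}, and \eqref{eq:Gnorm} gives \eqref{eq:J} for $U\in\CC_n$.

(3) It remains to show that $\CC_n$ is dense in the Hilbert space $\WW_n$. In case (C) this is Lemma \ref{lem:fin}. In case (I), let $U\in\WW_n$ be orthogonal to all products $a(\theta)p(x)$, with $a$ smooth and $p$ a monomial. For a.e.\ $\theta$, the function $U(\theta,\cdot)$ then belongs to $W^{1,2}(q_{\pi_\theta})$ and is orthogonal to all polynomials in that space. Polynomials approximate smooth functions in $C^1(\overline\Sigma)$. So $U=0$ by Lemma \ref{lem:fin}.
\end{proof}

\subsection{Differentiation along slices}

A motion within a slice is generated by a piecewise affine vector field on $M$, whose corners lie at the random points $g(s_i)$. The next lemma allows us to flatten such a field near its corners.

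For $k\ge4$ choose a smooth $\chi_k:[0,1]\to[0,1]$ which equals $0$ near $0$ and $1$ near $1$. We require that $\chi_k'$ is non-decreasing on $[0,\frac1k]$, equal to a constant $c_k$ on $[\frac1k,1-\frac1k]$, and non-increasing on $[1-\frac1k,1]$. Then $1\le c_k\le2$, $c_k\to1$ and $\int_0^1|\chi_k''|=2c_k$. For $b>0$ let
\[
K_k^b(h):=b\int_0^1\chi_k'(h(s))\dd s+\sum_aR_{\chi_k}\big(h(a-),h(a)\big),
\]
where the sum runs over the jumps of the monotone map $h:[0,1]\to[0,1]$.

\begin{lem}\label{lem:corner}
We have $|K_k^b|\le2b+2$, and $K_k^b\to b-1$ in $L^2(Q_0^b)$ as $k\to\infty$.
\end{lem}

\begin{proof}
By \eqref{eq:R}, the sum over the jumps has modulus at most $c_k$. This gives the bound, and also
\begin{equation}\label{eq:low}
K_k^b(h)-(b-1)\ge b\int_0^1\big(\chi_k'(h(s))-1\big)\dd s+1-c_k .
\end{equation}
Almost surely $0<h<1$ on $(0,1)$, so the right-hand side tends to zero boundedly. The left-hand side is the function \eqref{eq:V} in case (I), with parameter $b$ and $\varphi=\chi_k-\mathrm{id}$. Indeed, $R_\varphi=R_{\chi_k}$ and $b_\varphi=-1$. By Proposition \ref{prp:ibp}(iii) with $w=1$, it has mean zero. Its negative part tends to zero in $L^1$ by \eqref{eq:low}, hence so does its positive part. Boundedness gives convergence in $L^2$.
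\end{proof}

\begin{prp}\label{prp:slice}
If $\EE^+(u)<\infty$, then $U:=J_n^*u$ belongs to $\WW_n$, and
\[
n\int|\nabla U|^2\dd\bar q\le2\,\EE^+(u).
\]
\end{prp}

\begin{proof}
(1) \emph{Fields which depend on the sample.} Let $\varphi(\theta,x;y)$ be jointly smooth, of class $\CC_n$ in $(\theta,x)$ and of class $\XX$ in $y$. We claim that
\[
Z(y,\mu):=\int_0^1\varphi\big(\theta,g(\pi_\theta);y\big)\dd\theta
\]
belongs to $\overline\VV$, with
\begin{equation}\label{eq:divZ}
\dv Z=\int_0^1\Big[\sum_{i=1}^n(\partial_{x_i}\varphi)(\theta,x;x_i)+V_{\varphi(\theta,x;\cdot)}(\mu)\Big]_{x=g(\pi_\theta)}\dd\theta .
\end{equation}
For a product $\varphi=f(\theta,x)\varphi_0(y)$ we have $Z=(J_nf)\varphi_0$, and the claim follows from Lemma \ref{lem:fields} and \eqref{eq:DJ}. A general $\varphi$ is a limit in $C^2([0,1]\times\overline\Sigma\times M)$ of finite sums of such products. In case (I), approximate the smooth function $\varphi/(y(1-y))$ by polynomials. In case (C), use the Fourier series in $y$. By \eqref{eq:Vbound}, both $Z$ and the right-hand side of \eqref{eq:divZ} converge uniformly. This proves the claim.

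(2) \emph{Interpolation.} Let $\xi=(\xi_1,\dots,\xi_n)$ have components in $\CC_n$ and compact support in $[0,1]\times\Sigma$. For $x\in\Sigma$, $i\in I$ and $y\in[x_{i-1},x_i]$ define
\[
\varphi_k(\theta,x;y):=\xi_{i-1}+(\xi_i-\xi_{i-1})\,\chi_k\Big(\frac{y-x_{i-1}}{\Delta_i}\Big),
\]
and put $\varphi_k:=0$ for $x\notin\Sigma$. Near $y=x_i$ this function equals $\xi_i(\theta,x)$. So $\varphi_k$ is as in Step (1), its boundary term $b_{\varphi_k}$ vanishes, and the sum in \eqref{eq:divZ} equals $\sum_i\partial_i\xi_i$. For fixed $\theta$, almost surely $g$ has no jump on the grid. Splitting \eqref{eq:V} over the intervals $(s_{i-1},s_i)$ and rescaling as in \eqref{eq:piece}, we obtain for $x=g(\pi_\theta)$
\[
V_{\varphi_k(\theta,x;\cdot)}(\mu)=\sum_{i\in I}\frac{\xi_i-\xi_{i-1}}{\Delta_i}\,K_k^{\beta\ell_i}(g_i).
\]
The quotients are bounded, by the assumption on the support of $\xi$. Let $Z_k\in\overline\VV$ be the field given by $\varphi_k$. By Lemma \ref{lem:corner}, \eqref{eq:piece}, \eqref{eq:divpi} and bounded convergence in $\theta$,
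\begin{equation}\label{eq:lim}
\dv Z_k\to J_n(\dv_{\pi_\theta}\xi)\qquad\text{in }L^2(\Lam).
\end{equation}
For $s\in(s_{i-1},s_i)$, the value $\varphi_k(\theta,x;g(s))$ is a convex combination of $\xi_{i-1}$ and $\xi_i$. Hence, by Jensen's inequality,
\begin{equation}\label{eq:Zk}
\|Z_k\|^2\le\int\sum_{i\in I}\ell_i\big(\xi_{i-1}^2+\xi_i^2\big)\dd\bar q\le\frac2n\int|\xi|^2\dd\bar q .
\end{equation}

(3) From \eqref{eq:lim} and \eqref{eq:Zk} we conclude
\[
\Big(\int U\,\dv_{\pi_\theta}\xi\dd\bar q\Big)^2=\lim_{k\to\infty}\Big(\int u\,\dv Z_k\dd\Lam\Big)^2\le\frac2n\,\EE^+(u)\int|\xi|^2\dd\bar q .
\]
By the Riesz theorem there is $Y\in(\HH_n)^n$ with $n\int|Y|^2\dd\bar q\le2\EE^+(u)$ and
\[
\int U\dv_{\pi_\theta}\xi\dd\bar q=-\int Y\cdot\xi\dd\bar q
\]
for all such $\xi$. The density $p$ of $\bar q$ is smooth and positive on $(0,1)\times\Sigma$, and $\dv_{\pi_\theta}\xi=p^{-1}\sum_i\partial_i(p\xi_i)$. Thus $\nabla U=Y$ in the sense of distributions.
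\end{proof}

\begin{thm}\label{thm:HW}
A function $u\in L^2(\Lam)$ has a weak intrinsic gradient if and only if $u\in\D(\EE)$. In this case $\EE^+(u)=\EE(u)$.
\end{thm}

\begin{proof}
We first show that $J_nJ_n^*u\to u$ in $L^2(\Lam)$ for every $u\in L^2(\Lam)$. As these operators are contractions, we may assume that $u$ is continuous. Put $f_n(x):=u(\frac1n\sum_i\delta_{x_i})$. Then $f_n(g(\pi_\theta))\to u(\mu)$ boundedly, for all $\theta$ and $g$. Hence $J_nf_n\to u$ and $\|f_n\|_{\HH_n}\to\|u\|_{L^2(\Lam)}$. It follows that
\[
\|J_n^*u-f_n\|_{\HH_n}^2\le\|u\|^2_{L^2(\Lam)}-2\int u\,J_nf_n\dd\Lam+\|f_n\|_{\HH_n}^2\to0,
\]
and so $J_nJ_n^*u\to u$.

Now let $\EE^+(u)<\infty$ and $u_n:=J_nJ_n^*u$. In case (I) this is the function \eqref{eq:idea}. By Propositions \ref{prp:J} and \ref{prp:slice},
\[
u_n\in\D(\EE)\qquad\text{and}\qquad\EE(u_n)\le2\,\EE^+(u).
\]
So a subsequence converges weakly in the Hilbert space $\D(\EE)$, and its limit is $u$. The converse implication and the equality of the energies were noted after the definition of $\EE^+$.
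\end{proof}

\section{Uniqueness and particle approximation}\label{sec:uni}

\subsection{Markovian extensions and reversible solutions}

The passage from Theorem \ref{thm:HW} to Markov uniqueness is an instance of the general theory in \cite[Chap.~3]{E99}. We give a direct argument. From here on, $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\Lam)$.

\begin{thm}\label{thm:MU}
$L_F$ is the only self-adjoint extension of $(L,\ZZ)$ in $L^2(\Lam)$ which generates a sub-Markovian semigroup.
\end{thm}

\begin{proof}
Let $(\hat T_t)$ and $\hat\EE$ be the semigroup and the Dirichlet form of such an extension. Then $\hat\EE$ is a closed extension of $(\EE,\ZZ)$, and hence of $(\EE,\D(\EE))$. By Theorem \ref{thm:HW} it suffices to show $\EE^+(u)\le\hat\EE(u)$ for $u\in\D(\hat\EE)$.

Since $L1=0$, we have $\hat T_t1=1$. So there are symmetric probability measures $\sigma_t$ on $\PP\times\PP$ with $\int f(\mu)h(\nu)\dd\sigma_t=\langle f,\hat T_th\rangle$ for $f,h\in L^2(\Lam)$, and
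\[
\hat\EE(u)=\lim_{t\to0}\frac1{2t}\int\big(u(\mu)-u(\nu)\big)^2\dd\sigma_t,
\]
see \cite[Sect.~1.3 and 1.4]{FOT}. If finitely many $f_j\in L^2(\Lam)$ and $h_j\in\ZZ$ satisfy $\sum_jf_jh_j=0$, then
\begin{equation}\label{eq:diag}
\frac1t\int\sum_jf_j(\mu)h_j(\nu)\dd\sigma_t=\sum_j\Big\langle f_j,\frac{\hat T_th_j-h_j}t\Big\rangle\longrightarrow\sum_j\langle f_j,Lh_j\rangle .
\end{equation}
Let $Z=\sum_kw_k\alpha_k'\in\VV$ and $a_k(\mu):=\mu(\alpha_k)$. Consider the antisymmetric function
\[
\omega(\mu,\nu):=\sum_k\frac{w_k(\mu)+w_k(\nu)}2\,\big(a_k(\nu)-a_k(\mu)\big).
\]
Let $D$ and $L$ act on $\nu$, and evaluate at $\nu=\mu$. By \eqref{eq:div} and \eqref{eq:prod} we get $D\omega=Z$, $L\omega=\dv Z$ and $L(\omega^2)=2\mu(Z^2)$. We apply \eqref{eq:diag} to $u(\mu)\omega(\mu,\nu)$ and to $\omega^2$. Using the symmetry of $\sigma_t$, we find
\[
\frac1{2t}\int\big(u(\mu)-u(\nu)\big)\,\omega\dd\sigma_t\to\langle u,\dv Z\rangle,\qquad\frac1{2t}\int\omega^2\dd\sigma_t\to\|Z\|^2 .
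\]
The Cauchy--Schwarz inequality yields $\langle u,\dv Z\rangle^2\le\hat\EE(u)\|Z\|^2$.
\end{proof}

\begin{defn}\label{def:sol}
A continuous $\PP$-valued process $(\mu_t)_{t\in[0,T]}$ is an \emph{equilibrium solution} of \eqref{eq:SPDE} if every $\mu_t$ has law $\Lam$ and if, for all $w\in\ZZ$,
\[
N_t^w:=w(\mu_t)-w(\mu_0)-\int_0^tLw(\mu_r)\dd r
\]
is a martingale in the filtration of the process. It is \emph{two-sided} if $(\mu_{T-t})_{t\in[0,T]}$ is an equilibrium solution as well.
\end{defn}

An equilibrium solution whose law is invariant under time reversal is two-sided. The stationary Wasserstein diffusion is an example. The next proof uses the forward--backward decomposition of Lyons and Zheng \cite{LZ}, in the way it is used for energy solutions of the stochastic Burgers equation \cite{GJ,GP}.

\begin{thm}\label{thm:MP}
Every two-sided equilibrium solution has the law of the stationary Wasserstein diffusion.
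\end{thm}

\begin{proof}
(1) Let $Z=\sum_kw_k\alpha_k'\in\VV$, let $a_k$ be as above, and let $0\le s<t\le T$. By \eqref{eq:prod}, the bracket of $N^u$ and $N^w$ is $2\int\Gamma(u,w)(\mu_r)\dd r$. So the Stratonovich integral of $Z$ along the path is
\[
\sum_k\int_s^tw_k(\mu_r)\circ\mathrm da_k(\mu_r)=N+\int_s^t\dv Z(\mu_r)\dd r,
\]
where $N:=\sum_k\int_s^tw_k(\mu_r)\dd N_r^{a_k}$ satisfies $\E N^2=2(t-s)\|Z\|^2$. The same holds for the reversed process on $[T-t,T-s]$, with an It\^o integral $\hat N$ of the same variance. The Stratonovich integral is a limit in probability of trapezoidal sums, so it changes sign under time reversal. Adding the two identities gives $2\int_s^t\dv Z(\mu_r)\dd r=-N-\hat N$. Hence
\begin{equation}\label{eq:LZ}
\E\Big(\int_s^t\dv Z(\mu_r)\dd r\Big)^2\le2(t-s)\|Z\|^2 .
\end{equation}

(2) Fix $s$ and a bounded random variable $Y$ which is measurable with respect to $(\mu_r)_{r\le s}$. For $t\ge s$ define $\rho_t\in L^\infty(\Lam)$ by $\langle\rho_t,f\rangle=\E[Yf(\mu_t)]$. The map $t\mapsto\rho_t$ is bounded and weakly continuous in $L^2(\Lam)$. Let $S_t:=\int_s^t\rho_r\dd r$. By \eqref{eq:LZ} we have $\EE^+(S_t)\le2(t-s)\E Y^2$, so $S_t\in\D(\EE)$ by Theorem \ref{thm:HW}. The martingale property gives
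\[
\langle\rho_t-\rho_s,w\rangle=\langle S_t,Lw\rangle=-\EE(S_t,w),\qquad w\in\ZZ .
\]
Since $\ZZ$ is dense in $\D(\EE)$, it follows that $S_t\in\D(L_F)$ and
\[
\rho_t=\rho_s+L_F\int_s^t\rho_r\dd r .
\]
Apply the spectral projection of $L_F$ onto a bounded interval. The result is a linear integral equation with a bounded operator, which has a unique solution. Therefore $\rho_t=T_{t-s}\rho_s$. This means $\E[Yf(\mu_t)]=\E[Y\,T_{t-s}f(\mu_s)]$ for all $f\in L^2(\Lam)$. So the process is Markov with semigroup $(T_t)$ and initial law $\Lam$.
\end{proof}

As in \cite{RRWW}, one may perturb the reference measure by an energy functional $W$. This adds the drift $-DW$ to the dynamics.

\begin{cor}\label{cor:W}
Let $W\in\D(\EE)\cap L^\infty(\Lam)$, let $\Lam_W=\varrho\Lam$ be the probability measure with $\varrho$ proportional to $e^{-W}$, and let $L_Wu:=Lu-\Gamma(W,u)$. Then Theorems \ref{thm:MU} and \ref{thm:MP} hold for $(L_W,\ZZ)$ and $\Lam_W$, and for the diffusion associated with the form $\int\Gamma(u,w)\dd\Lam_W$.
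\end{cor}

\begin{proof}
The functions $\varrho$ and $\varrho^{-1}$ belong to the algebra $\D(\EE)\cap L^\infty(\Lam)$. So the closure of the perturbed form has domain $\D(\EE)$. Put $\dv_WZ:=\dv Z-\mu(Z\,DW)$. Then $L_W=\dv_WD$ is the generator of this form on $\ZZ$, and it satisfies \eqref{eq:prod}.

The two preceding proofs therefore apply once we have the analogue of Theorem \ref{thm:HW} for bounded functions. This suffices because $S_t$ is bounded and bounded functions are dense in every Dirichlet space. So let $u$ be bounded with $|\int u\dv_WZ\dd\Lam_W|\le C\|Z\|$ for all $Z\in\VV$. Then
\[
|\langle u\varrho,\dv Z\rangle|\le\big(C+\|u\varrho\|_\infty\|DW\|\big)\|Z\| .
\]
Theorem \ref{thm:HW} gives $u\varrho\in\D(\EE)$, and thus $u\in\D(\EE)$.
\end{proof}

\subsection{Interacting Bessel particles}

Let $(\pi^N,m^N)$ satisfy $(A)$. On $L^2(q_{\pi^N})$ consider the closure of
\[
\EE_N(f,h):=\int\sum_i\frac1{m_i^N}\,\partial_if\,\partial_ih\dd q_{\pi^N},\qquad f,h\in C^\infty(\overline\Sigma).
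\]
It is a regular, strongly local, conservative Dirichlet form on $\overline\Sigma$. Let $L_N$ be its generator and $X^N$ the associated stationary diffusion. Between collisions, and with the index $N$ omitted,
\[
\mathrm dX_i=\frac1{m_i}\Big(\frac{\beta\ell_i-1}{X_i-X_{i-1}}-\frac{\beta\ell_{i+1}-1}{X_{i+1}-X_i}\Big)\dd t+\sqrt{\frac2{m_i}}\dd B_i,
\]
where the $B_i$ are independent Brownian motions and the indices are cyclic in case (C).

\begin{thm}\label{thm:part}
Under $(A)$, the processes $\mu_t^N:=\iota_N(X_t^N)$ converge in law in $C([0,\infty),\PP)$ to the stationary Wasserstein diffusion.
\end{thm}

\begin{proof}
(1) Let $w$ be as in \eqref{eq:cyl}. Then $\partial_i(w\circ\iota_N)=m_i^N\sum_k\partial_kF\,\alpha_k'(x_i)$. By Proposition \ref{prp:ibp}(i), $w\circ\iota_N\in\D(L_N)$ and
\[
L_N(w\circ\iota_N)=\sum_{k,l}\partial_k\partial_lF\;\iota_N(x)(\alpha_k'\alpha_l')+\sum_k\partial_kF\;V^{\pi^N}_{\alpha_k'}(x).
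\]
By \eqref{eq:Vbound}, these functions are bounded uniformly in $N$. By Proposition \ref{prp:ibp}(ii),
\begin{equation}\label{eq:gen}
L_N(w\circ\iota_N)(g(\pi^N))\to Lw(\mu)\qquad\text{for $Q$-a.e.\ }g .
\end{equation}

(2) For $\alpha'\in\XX$, the process $\mu_t^N(\alpha)$ is a continuous semimartingale. Its drift is bounded uniformly in $N$, and its quadratic variation grows at rate at most $2\|\alpha'\|_\infty^2$. Hence $\E|\mu_t^N(\alpha)-\mu_s^N(\alpha)|^4\le C|t-s|^2$ on bounded time intervals. Countably many such $\alpha$ embed $\PP$ as a compact subset of $\R^{\mathbb N}$. So the laws of $\mu^N$ are tight.

(3) Let $(\mu_t)$ be a limit point. Its one-time marginals equal $\Lam$, because $\iota_N(g(\pi^N))\to\mu$. Its law on $[0,T]$ is invariant under time reversal, because this holds for every $\mu^N$.

Given $w\in\ZZ$ and $\varepsilon>0$, choose $h\in C(\PP)$ with $\|Lw-h\|_{L^1(\Lam)}<\varepsilon$. By stationarity and \eqref{eq:gen},
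\[
\E\big|L_N(w\circ\iota_N)(X_r^N)-h(\mu_r^N)\big|\to\|Lw-h\|_{L^1(\Lam)},
\]
and the left-hand side does not depend on $r$. Let $Y$ be a continuous function of the path up to time $s$, with $|Y|\le1$. In the martingale identity for $w(\mu^N_t)$ we replace $L_N(w\circ\iota_N)$ by $h\circ\iota_N$, pass to the limit, and then replace $h$ by $Lw$. This gives
\[
\big|\E\big[Y(N_t^w-N_s^w)\big]\big|\le2\varepsilon(t-s).
\]
As $\varepsilon$ is arbitrary, $(\mu_t)$ is a two-sided equilibrium solution on every $[0,T]$. Theorem \ref{thm:MP} identifies its law.
\end{proof}

\begin{exa}
In case (I), take $s_i=i/N$ and $m_i=1/(N-1)$ for $1\le i\le N-1$. Then $X^N$ is the system of \cite{AR10}, with invariant density proportional to $\prod_i\Delta_i^{\beta/N-1}$, and with time accelerated by the factor $N-1$. Replacing this factor by $N$ does not affect the limit. So the convergence theorem of \cite{AR10} holds without its hypothesis.
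\end{exa}

\begin{rem}
We do not prove that $(L,\ZZ)$ is essentially self-adjoint, nor that \eqref{eq:SPDE} has a unique solution from a given initial point. The assumption on the reversed process in Theorem \ref{thm:MP} enters only through \eqref{eq:LZ}. Hence the conclusion holds for every equilibrium solution which satisfies this estimate with some constant.
\end{rem}

\end{document}
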